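\documentclass[11pt,onecolumn,letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{The Kleitman--West Problem: A Sharp Isoperimetric Bound and
Exact Minima for Almost All Cardinalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the Kleitman--West edge-isoperimetric problem for the Johnson
graph \(J(n,k)\), with \(k\) fixed and \(n\) large, exactly for almost
all cardinalities and asymptotically for all cardinalities. The basis is
an inequality valid for every \(n\) and \(k\): a family of
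\(\binom xk\geq\frac12\binom nk\) sets has at least \(k(n-x)\binom xk\)
boundary edges. Complete families attain this bound. We write the
boundary as a product of two overlap profiles and interpolate between
consecutive complete families through an exact increment. The result is
a binomial cascade in which each level may be complemented. Deleting
points of extreme degree proves the inequality and its stability, and a
comparison at each scale shows that the cascade is almost always optimal.
For \(k\geq2\), it follows that Kleitman's lexicographic or
colexicographic segments are optimal for a proportion \(2^{2-k}+o(1)\)
of the cardinalities.
\end{abstract}

\begin{quote}\small\noindent\textbf{Keywords:}
Constant-weight codes, edge-isoperimetric inequalities, Johnson graph,
Kleitman--West problem, shifted families.
\end{quote}

\section{Introduction}

The Johnson graph \(J(n,k)\) has the \(k\)-subsets of
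\([n]=\{1,\ldots,n\}\) as vertices. Two sets are adjacent when they share
\(k-1\) elements. Put \(M=\binom nk\), and let \(\Phi(\F)=\Phi_n(\F)\)
count the edges between a family \(\F\) and its complement. The
Kleitman--West problem asks for
\[
 B(n,k,m)=\min\{\Phi(\F):|\F|=m\},\qquad 0\leq m\leq M.
\]
Equivalently, it asks which \(m\) binary words of length \(n\) and weight
\(k\) have the most pairs at Hamming distance two.

Ahlswede and Katona solved the case \(k=2\): a lexicographic or a
colexicographic initial segment is optimal~\cite{AK}. Kleitman
conjectured the same for every \(k\), and Ahlswede and Cai gave a
counterexample with \(k=3\)~\cite{AC}. Harper reduced the problem to
shifted families and studied its continuous limit by variational
methods~\cite{Harper91,HarperBook}. That limit concerns the leading term
at positive density, and to our knowledge its solution was not completed
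for general \(k\). Bey's inequality for codegree squares~\cite{Bey} is
equivalent to the spectral bound \(B\geq nm(M-m)/M\), which a single star
attains. Das, Gan, and Sudakov proved that lexicographic segments are
optimal for \(m=O(n)\) and large \(n\)~\cite{DGS}.

Our construction resembles the treatment of fix-free codes by Gao and
Shan~\cite{GaoShan}. They express an overlap count as the product of a
shadow profile and a residual profile, work in natural order, and reach
intermediate cardinalities from nested endpoints by an exact increment.
The Johnson boundary has the same product form. Here the endpoints are
the complete families \(\binom{[a]}k\), and the increment between two of
them is a linear term plus a boundary in \(J(a,k-1)\). Whereas
\cite{GaoShan} needs only an upper bound, we must also prove that the
endpoints and the interpolated families are optimal. No theorem of
\cite{GaoShan} is used.

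For real \(m\in[0,M]\), let \(x\in[k-1,n]\) satisfy \(\binom xk=m\), and
put
\begin{equation}
 \lambda_{n,k}(m)=k(n-x)m,\qquad
 \Lambda_{n,k}(m)=\min\{\lambda_{n,k}(m),\lambda_{n,k}(M-m)\}.
 \label{eq:lambda}
\end{equation}
An integer \(m\) is uniquely \(\binom ak+r\) with \(a\geq k-1\) and
\(0\leq r<\binom a{k-1}\). Put
\begin{equation}
 \ell_{n,k}(m)=k(n-a)\binom ak+\bigl(kn-(k+1)a-1\bigr)r.
 \label{eq:ell}
\end{equation}
Define the \emph{cascade value} by \(U(n,0,\cdot)=0\) and
\begin{equation}
 U(n,k,m)=U(n,k,M-m)=\ell_{n,k}(m)+U(a,k-1,r),\qquad m\geq M/2.
 \label{eq:U}
\end{equation}
Finally, let \(\psi_j\) be the function of period one with
\begin{equation}
 \psi_j(y)=\min_{z\in\{y,1-y\}}jz\bigl(1-z^{1/j}\bigr),
 \qquad 0\leq y\leq1.
 \label{eq:psi}
\end{equation}

\begin{theorem}[Main result]
\label{thm:main}
Let \(1\leq k<n\).
\begin{enumerate}
\item For every \(m\),
\[
 \Lambda_{n,k}(m)\leq B(n,k,m)\leq U(n,k,m),
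\]
and the two bounds differ by at most \(kM\) when \(n\geq2k\). If
\(\binom ak\geq M/2\), then \(\binom{[a]}k\) and its complement are
optimal.
\item For fixed \(k\) and \(n\to\infty\), uniformly in
\(1\leq m\leq M/2\),
\[
 B(n,k,m)=(1+o(1))\sum_{j=1}^k\frac{n^{j+1}}{j!}\,
 \psi_j\!\left(\frac{j!\,m}{n^j}\right).
\]
\item For fixed \(k\) and \(n\to\infty\), the equality
\(B(n,k,m)=U(n,k,m)\) holds for all but \(o(M)\) values of \(m\).
\end{enumerate}
\end{theorem}

The exceptions in part 3 do occur, as Remark~\ref{rem:exception} shows.
We do not determine the exact minimum at every exceptional cardinality.

Sections II and III develop boundary counts and layer interpolation.
Section~IV proves the lower bound in two degree regimes. Sections V and
VI treat sparse and regular cardinalities, and Section~VII completes the
proof. The appendix contains two numerical estimates.

\section{Boundary Counts and the Overlap Profiles}

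We count boundary edges through overlaps and through point degrees. We
then record the shape of the proposed lower bound.

\subsection{The overlap identity}

For a \((k-1)\)-set \(S\), let \(\mathbf a_S\) count the members of
\(\F\) containing \(S\). The residual
\(\mathbf c_S=n-k+1-\mathbf a_S\) counts the nonmembers containing \(S\).
The following is the set form of the overlap and increment identities
in~\cite{GaoShan}.

\begin{proposition}[Overlap identity and increment]
\label{prop:overlap}
We have \(\Phi(\F)=\mathbf a^{\mathsf T}\mathbf c\). If a family
\(\mathcal D\) disjoint from \(\F\) has profile \(\mathbf d\), then
\[
 \Phi(\F\cup\mathcal D)=\Phi(\F)
 +\mathbf d^{\mathsf T}(\mathbf c-\mathbf a)
 -\mathbf d^{\mathsf T}\mathbf d.
\]
In particular, adding one set with \(t\) neighbors in \(\F\) changes
\(\Phi\) by \(k(n-k)-2t\).
\end{proposition}

\begin{proof}
Adjacent sets contain a unique common \((k-1)\)-set, which gives the
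first identity. For the second, expand
\((\mathbf a+\mathbf d)^{\mathsf T}(\mathbf c-\mathbf d)\). A single set
has \(\mathbf d^{\mathsf T}\mathbf a=t\) and
\(\mathbf d^{\mathsf T}\mathbf d=k\).
\end{proof}

\subsection{The degree profile}

Let \(\deg v\) count the members containing the point \(v\), and put
\[
 \mu=\frac{|\F|}M,\qquad g_v=\frac{\deg v}{\binom{n-1}{k-1}}-\mu.
\]
For a uniform point \(v\), we have \(\E g_v=0\).

We use the known spectrum of \(J(n,k)\)~\cite[Sec.~9.1]{BCN}. Its
Laplacian eigenvalues are \(i(n+1-i)\), \(0\leq i\leq\min\{k,n-k\}\).
The eigenspace for \(i=0\) consists of the constants. That for \(i=1\) is
spanned by the functions \(A\mapsto\mathbf 1_{\{v\in A\}}-k/n\).

\begin{proposition}[Spectral bounds]
\label{prop:spectral}
Every family satisfies
\begin{equation}
 \Phi(\F)\geq nM\mu(1-\mu).
 \label{eq:spectral-one}
\end{equation}
If \(2\leq k\leq n/2\), then also
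\begin{equation}
 \frac{\Phi(\F)}{(n-1)M}+\frac{n-2}{n-k}\,k\,\E g_v^2\geq2\mu(1-\mu).
 \label{eq:spectral-two}
\end{equation}
\end{proposition}

\begin{proof}
The boundary is the Laplacian quadratic form of the indicator of \(\F\),
whose variance is \(\mu(1-\mu)\). This gives \eqref{eq:spectral-one}.
Comparing inner products with the functions \(\mathbf 1_{\{v\in A\}}\)
shows that the projection of the indicator on the eigenspace \(i=1\) is
\(A\mapsto\frac{n-1}{n-k}\sum_{v\in A}g_v\). Its mean square is
\(W=\frac{k(n-1)}{n-k}\E g_v^2\). Hence
\(\Phi(\F)/M\geq nW+2(n-1)\bigl(\mu(1-\mu)-W\bigr)\), which is
\eqref{eq:spectral-two}.
\end{proof}

\subsection{The profile of complete families}

For \(m=\mu M=\binom xk<M\), put
\[
 s=n-x,\qquad R=\frac{ks}{n(1-\mu)},\qquad \bar n=n-\frac{k-1}2,
\]
so that
\begin{equation}
 \mu=\prod_{i=0}^{k-1}\left(1-\frac s{n-i}\right),\qquad
 \lambda_{n,k}(m)=nM\mu(1-\mu)R.
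 \label{eq:product}
\end{equation}

\begin{lemma}[Shape of the lower bound]
\label{lem:shape}
The functions \(\lambda_{n,k}\) and \(\Lambda_{n,k}\) are concave, and
they agree on \([M/2,M]\). The ratio \(R\) is nondecreasing in \(s\) and
equals one at \(s=1\). Moreover,
\begin{equation}
 (n-k+1)\bigl(1-\mu^{1/k}\bigr)\leq s\leq\bar n\bigl(1-\mu^{1/k}\bigr).
 \label{eq:s-bounds}
\end{equation}
\end{lemma}

\begin{proof}
The derivative
\begin{equation}
 \lambda_{n,k}'(m)=k(n-x)-k\Big/\sum_{i=0}^{k-1}\frac1{x-i}
 \label{eq:derivative}
\end{equation}
decreases with \(x\), and a minimum of concave functions is concave. By
\eqref{eq:product}, \(\mu\) is convex in \(s\), so \((1-\mu)/s\) is
nonincreasing. At \(s=1\) it equals \(k/n\). This proves the assertions
about \(R\), and \eqref{eq:product} then gives
\(\lambda_{n,k}(m)\leq\lambda_{n,k}(M-m)\) for \(m\geq M/2\).

The smallest factor in \eqref{eq:product} gives the lower bound on \(s\).
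The arithmetic--geometric mean inequality gives
\(\mu^{1/k}\leq1-\frac sk\sum_i\frac1{n-i}\leq1-s/\bar n\), which is the
upper bound.
\end{proof}

For fixed \(k\), \eqref{eq:s-bounds} gives
\(R=k/\sum_{i<k}\mu^{i/k}+O(1/n)\). Thus, if \(k\geq2\) and \(\mu\) stays
in a compact subset of \((0,1/2)\),
\begin{equation}
 \lambda_{n,k}(m)-\Lambda_{n,k}(m)=\Theta(n^{k+1}).
 \label{eq:gap}
\end{equation}

\section{Natural Order and Layer Interpolation}

In natural order, the increment of a set depends on that set alone. This
makes the boundary additive over layers and yields the upper bound.

A family is \emph{shifted} if it is closed under replacing an element of
a member by a smaller element outside that member. The next reduction is
known~\cite{Harper91,AC}; we include its proof.

\begin{lemma}[Natural-order weights]
\label{lem:shift}
For every \(m\), some optimal family is shifted. Every shifted family
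satisfies
\begin{equation}
 \Phi_n(\F)=\sum_{A\in\F}w_n(A),\qquad
 w_n(A)=\sum_{v\in A}(n+1-2v).
 \label{eq:weights}
\end{equation}
\end{lemma}

\begin{proof}
Let \(\tau\) transpose \(u<v\), and let \(X\) consist of the sets
containing \(u\) but not \(v\). On each pair \(A,\tau A\) with
\(A\in X\), move the larger value of the indicator to \(A\). The only
edges between \(X\) and \(\tau X\) join such pairs, and their
contribution is unchanged. So is the total contribution of the edges
meeting a set fixed by \(\tau\). An edge within \(X\) and its image under
\(\tau\) together contribute no more than before, since
\[
 |\max(p,p')-\max(q,q')|+|\min(p,p')-\min(q,q')|\leq|p-q|+|p'-q'|.
\]
Hence an optimal family with the least total element sum is shifted.

Insert the members of a shifted family in order of increasing element
sum. The earlier neighbors of \(A\) are the
\(\sum_{v\in A}v-\binom{k+1}2\) sets obtained by lowering one element.
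Proposition~\ref{prop:overlap} gives the increment \(w_n(A)\).
\end{proof}

For \(k-1\leq b<n\), define the \emph{layer} \(G_b\) and its slope by
\[
 G_b=\{S\subseteq[b]:S\cup\{b+1\}\in\F\},\qquad
 \omega_b=kn-(k+1)b-1.
\]
The layers of a shifted family are shifted, and
\(w_n(S\cup\{b+1\})=\omega_b+w_b(S)\). Therefore
\begin{equation}
 \Phi_n(\F)=\sum_b\bigl(\omega_b|G_b|+\Phi_b(G_b)\bigr).
 \label{eq:layers}
\end{equation}
The complete family \(\binom{[a]}k\) has boundary \(k(n-a)\binom ak\).
Thus \(\ell_{n,k}\) is the piecewise linear interpolant of
\(\lambda_{n,k}\) at the points \(\binom ak\), with slopes \(\omega_a\).
It is concave and at most \(\lambda_{n,k}\).

\begin{theorem}[Layer interpolation]
\label{thm:upper}
We have \(B(n,k,m)\leq U(n,k,m)\). If \(n\geq2k\), then
\(U(n,k,m)\leq\Lambda_{n,k}(m)+kM\).
\end{theorem}

\begin{proof}
Complementation preserves \(\Phi\), so let \(m=\binom ak+r\geq M/2\).
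Add to \(\binom{[a]}k\) a shifted optimal layer \(G_a\) of size \(r\).
The union is shifted, and \eqref{eq:layers} gives it boundary
\(\ell_{n,k}(m)+B(a,k-1,r)\). Induction on \(k\) proves \(B\leq U\).

The first term of \eqref{eq:U} is at most \(\Lambda_{n,k}(m)\). By
\eqref{eq:s-bounds}, \(\lambda_{n,k}\leq nM\mu\ln(1/\mu)\leq nM/e\).
Each further nonzero term of the recursion has a smaller ground set than
the one before. For \(n\geq2k\), these terms therefore total at most
\[
 \frac ne\sum_{i=1}^{k-1}\binom{n-i}{k-i}
 \leq\frac{2n}e\binom{n-1}{k-1}\leq kM.\qedhere
\]
\end{proof}

The colexicographic segment of size \(m\) arises from the same recursion
without complementation. The theorem of Ahlswede and Katona~\cite{AK}
states that \(B(n,2,m)\) is the smaller of the boundaries of the
colexicographic segments of sizes \(m\) and \(M-m\).

\begin{proposition}[The cases \(k\leq2\)]
\label{prop:small}
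For \(k=1\), we have \(\Lambda=B=U\). For \(k=2\), we have
\(B\geq\Lambda\), and \(B=U\) for large \(n\) if \(\mu\) stays bounded
away from \(0\), \(1/2\), and \(1\).
\end{proposition}

\begin{proof}
For \(k=1\), all three values are \(m(n-m)\). Let \(k=2\) and
\(0<m=\binom a2+r<M\). The colexicographic segment lies in \(J(a+1,2)\),
where \(s\leq1\) and \(R\leq1\). By \eqref{eq:spectral-one}, its boundary
there is at least \(\lambda_{a+1,2}(m)\). Each further point adds \(2m\)
to both quantities, so its boundary in \(J(n,2)\) is at least
\(\lambda_{n,2}(m)\). This gives \(B\geq\Lambda\). The larger of the two
segments has boundary \(U=\Lambda+O(n^2)\), and \eqref{eq:gap} excludes
the smaller one.
\end{proof}

\section{The Two Degree Regimes}

We now prove \(B\geq\Lambda\) for \(k\geq3\). A point whose degree is far
from the mean can be deleted without increasing the excess over
\(\Lambda\). If there is no such point, the spectral bound is strong
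enough.

Until Theorem~\ref{thm:lower}, assume
\begin{equation}
 k\geq3,\qquad\mu\geq1/2,\qquad s>1.
 \label{eq:range}
\end{equation}
Put \(M_0=\binom{n-1}k\), \(M_1=\binom{n-1}{k-1}\), and
\(\lambda=\lambda_{n,k}(m)\). Then \(M_1<M/2\leq m<M_0\), so
\(n\geq2k+1\). Set
\[
 \rho=\frac{(k+1)nR}{k(n-1)}>1,\qquad
 \delta_0=\frac{256}{729}<\delta=0.352.
\]
The appendix proves that \eqref{eq:range} implies
\begin{gather}
 (\rho-1)\mu\leq\delta_0,
 \label{eq:num-one}\\
 R\left[\frac n{n-1}+\frac{n-2}{n-k}
 \left(\delta+\frac R{2k}\right)\right]<1.99.
 \label{eq:num-two}
\end{gather}
The \emph{excess} of a family is
\(\Delta(\F)=\Phi(\F)-\Lambda_{n,k}(|\F|)\). Let \(\F-v\) consist of the
members avoiding \(v\), regarded as a family in \(J(n-1,k)\).

\subsection{Unbalanced degrees: deletion of a point}

\begin{proposition}[Deletion]
\label{prop:deletion}
If \(|g_v|\geq\delta\), then \(\Delta(\F)\geq\Delta(\F-v)\). If also
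\(M-m\leq M_0/2\), then
\begin{equation}
 \Delta(\F)-\Delta(\F-v)\geq(\delta-\delta_0)(1-\mu)(n-1)\deg v.
 \label{eq:strict-deletion}
\end{equation}
\end{proposition}

\begin{proof}
Put \(z=\mu+g_v\) and \(\kappa=(n-1)M_1\leq kM\). By
\eqref{eq:spectral-one} in \(J(n-1,k-1)\), at least \(\kappa z(1-z)\)
boundary edges join two sets containing \(v\). The edges between sets
containing \(v\) and sets avoiding \(v\) form a bipartite graph with
degrees \(n-k\) and \(k\). At least
\[
 |(n-k)zM_1-k(m-zM_1)|=kM|z-\mu|
\]
of them are boundary edges. Thus
\begin{equation}
\begin{gathered}
 \Delta(\F)-\Delta(\F-v)\geq\eta(z)+\kappa z(1-z),\\
 \eta(z)=\Lambda_{n-1,k}(m-zM_1)-\lambda+kM|z-\mu|.
\end{gathered}
\label{eq:eta}
\end{equation}
The function \(\eta\) is concave on \([0,\mu]\) and on \([\mu,1]\).

\emph{Endpoint values.} Since
\(\Lambda_{n-1,k}(m)=\lambda_{n-1,k}(m)=\lambda-km\), we have
\(\eta(0)=0\). At \(z=\mu\), the argument of \(\Lambda_{n-1,k}\) is
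\(\mu M_0\). Write \(\mu M_0=\binom{n-1-s'}k\). Comparing the factors in
\eqref{eq:product} gives \(s'\geq s(n-k)/(n-k+1)\). Hence
\[
 \Lambda_{n-1,k}(\mu M_0)=ks'\mu M_0
 \geq\frac{(n-k)^2}{n(n-k+1)}\lambda\geq\frac{n-k-1}n\lambda,
\]
and \(\eta(\mu)\geq-(k+1)\lambda/n=-\kappa\rho\mu(1-\mu)\).

\emph{Low degree.} Let \(z\leq\mu-\delta\). Concavity gives
\(\eta(z)\geq-\kappa\rho z(1-\mu)\). By \eqref{eq:num-one}, the lower
bound in \eqref{eq:eta} is at least
\[
 \kappa z\bigl(\mu-z-(\rho-1)(1-\mu)\bigr)\geq\kappa z(\delta-\delta_0).
\]
Since \(\kappa z=(n-1)\deg v\), both assertions follow.

\emph{High degree.} Let \(z\geq\mu+\delta\), so that
\(z-\rho\mu\geq\delta-\delta_0\). Suppose first that \(M-m\leq M_0/2\).
Then \(m-zM_1\geq M_0/2\), and \(\Lambda_{n-1,k}\) is nonincreasing on
\([M_0/2,M_0]\). Thus \(\eta(z)\geq\eta(\mu)+\kappa(z-\mu)\), and the
lower bound in \eqref{eq:eta} is at least
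\[
 \kappa\bigl[(z-\mu)(1-z)+(1-\mu)(z-\rho\mu)\bigr]
 \geq\kappa(1-\mu)(\delta-\delta_0).
\]
This gives \eqref{eq:strict-deletion}. If \(M-m>M_0/2\), symmetry and
Lemma~\ref{lem:shape} give
\[
 \Lambda_{n-1,k}(m-M_1)=\lambda_{n-1,k}(M-m)
 =\lambda_{n,k}(M-m)-k(M-m)\geq\lambda-k(M-m).
\]
Hence \(\eta(1)\geq0\), and concavity gives
\(\eta(z)\geq-\kappa\rho\mu(1-z)\). The lower bound in \eqref{eq:eta} is
then at least \(\kappa(1-z)(z-\rho\mu)\geq0\).
\end{proof}

\subsection{Balanced degrees: a variance estimate}

\begin{proposition}[Balanced families]
\label{prop:balanced}
If \(|g_v|\leq\delta\) for every \(v\), then
\(\Phi(\F)\geq1.002\,\lambda\).
\end{proposition}

\begin{proof}
Put \(\varphi=\Phi(\F)/(nM)\). At least \(|\deg u-\deg v|\) boundary
edges exchange the points \(u\) and \(v\). For independent uniform
\(u,v\), summation and Jensen's inequality give
\[
 \varphi\geq\frac k2\E|g_u-g_v|\geq\frac k2\E|g_v|
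 =k\,\E g_v^+=k\,\E g_v^-,
\]
where \(g^\pm\) are the positive and negative parts. Separating equal and
opposite signs shows that
\[
 (g_u-g_v)^2\leq\delta|g_u-g_v|+2(g_u^+g_v^-+g_u^-g_v^+).
\]
Taking expectations yields \(k\,\E g_v^2\leq\delta\varphi+2\varphi^2/k\).
By \eqref{eq:spectral-two},
\[
 \varphi\left[\frac n{n-1}+\frac{n-2}{n-k}
 \left(\delta+\frac{2\varphi}k\right)\right]\geq2\mu(1-\mu).
\]
Suppose \(\varphi<1.002\,R\mu(1-\mu)\). Then \(2\varphi/k<1.002\,R/(2k)\),
and \eqref{eq:num-two} bounds the left side by
\(1.002^2\cdot1.99\,\mu(1-\mu)<2\mu(1-\mu)\), a contradiction.
\end{proof}

\subsection{The lower bound and its stability}

\begin{theorem}[Sharp isoperimetric bound]
\label{thm:lower}
For all \(1\leq k<n\), every family in \(J(n,k)\) has
\(\Delta(\F)\geq0\).
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:small} and complementation, assume \(k\geq3\)
and \(1/2\leq\mu<1\). If \(s\leq1\), then \(R\leq1\) and
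\eqref{eq:spectral-one} suffices. This includes every \(n\leq2k\). If
\(s>1\), apply Proposition~\ref{prop:balanced}, or
Proposition~\ref{prop:deletion} and induction on \(n\).
\end{proof}

From now on \(k\) is fixed, and asymptotic statements refer to an
arbitrary sequence of instances with \(n\to\infty\). Since the sequence is
arbitrary, these statements are uniform over the permitted instances.

\begin{corollary}[Stability]
\label{cor:stability}
Let \(k\geq3\), and let \(\F\) be shifted, with \(m=\binom ak+r\) members,
\(\liminf\mu>1/2\), and \(\Delta(\F)=O(n^k)\). Then \(\F\) and
\(\binom{[a]}k\) differ in \(o(n^k)\) sets.
\end{corollary}

\begin{proof}
Fix \(\varepsilon>0\). We delete points while the current density is at
most \(1-\varepsilon\). Suppose that so far the excess has not increased
and \(O(n^{k-1})\) members have been lost. At least \(n/2\) points remain,
and the density is bounded away from \(1/2\) from above. Thus the current
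family satisfies \eqref{eq:range} and the hypothesis \(M-m\leq M_0/2\).
Its value of \(\lambda\) has order \(n^{k+1}\), so
Proposition~\ref{prop:balanced} supplies a point with
\(|g_v|>\delta\). Delete that point.

By \eqref{eq:strict-deletion} and Theorem~\ref{thm:lower}, all deletions
together lose at most \(C\Delta(\F)/(\varepsilon n)\) members, with \(C\)
absolute. The supposition is therefore preserved. The process ends with
a set \(V\) of points that contains \(m-O(n^{k-1})\) members at density
above \(1-\varepsilon\). Since \(\F\) is shifted, the first \(|V|\) points
contain at least as many members. Let \(\varepsilon\) tend to zero.
\end{proof}

\section{Sparse Cardinalities}

A sparse shifted family splits into fibers of lower uniformity.
Theorem~\ref{thm:lower} applies to each fiber, and subadditivity combines
the resulting bounds.

\subsection{The periodic profiles}

Let \(\|y\|\) be the distance from \(y\) to the nearest integer. Since
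\(jz(1-z^{1/j})=jz(1-z)/\sum_{i<j}z^{i/j}\), the minimum in
\eqref{eq:psi} occurs at \(z\geq1/2\). There the derivative
\(j-(j+1)z^{1/j}\) lies in \([-1,0]\). Thus \(\psi_j\) is even and
\(1\)-Lipschitz, \(\|y\|/2\leq\psi_j(y)\leq\|y\|\), and
\(\psi_j(y)\sim y\) as \(y\downarrow0\). Also,
\begin{equation}
 \psi_j(y)+\psi_j(y')-\psi_j(y+y')\geq\|y\|\,\|y'\|.
 \label{eq:subadditive}
\end{equation}
Indeed, \(\psi_j(y)+y^2/2\) is concave on \([0,1]\) and vanishes at zero.
This proves \eqref{eq:subadditive} for \(y,y'\in[0,1]\) with
\(y+y'\leq1\). If \(y+y'>1\), use \(1-y\) and \(1-y'\).

For real \(b>0\) and \(t\), put \(\Psi_0=0\) and
\[
 \Psi_j(b,t)=\frac{b^{j+1}}{j!}\,\psi_j\!\left(\frac{j!\,t}{b^j}\right).
\]
In \(t\), this function is even, subadditive, and \(b\)-Lipschitz, with
period \(b^j/j!\). Almost everywhere,
\begin{equation}
 -j|t|\leq\frac{\partial\Psi_j}{\partial b}\leq(2j+1)|t|.
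 \label{eq:scale}
\end{equation}
For \(1\leq j\leq k\), equations \eqref{eq:s-bounds} and \eqref{eq:scale}
and Theorems~\ref{thm:upper} and~\ref{thm:lower} give
\begin{equation}
 \Lambda_{n,j}(t)=\Psi_j(n,t)+O(t),\qquad
 U(n,j,t)=\Psi_j(n,t)+O(n^j).
 \label{eq:limit}
\end{equation}

\subsection{The boundary at each scale}

\begin{theorem}[Sparse boundary]
\label{thm:sparse}
Let \(0\leq j\leq k\) and \(m=o(n^{j+1})\). Then
\begin{equation}
 B(n,k,m)\geq(k-j)nm+\Psi_j(n,m)-o(nm).
 \label{eq:sparse}
\end{equation}
If also \(n^j=O(m)\), equality holds up to \(o(nm)\).
\end{theorem}

\begin{proof}
For \(j=k\), use \eqref{eq:limit}. Let \(j<k\), and take a shifted optimal
family \(\F\). If a member has \((k-j)\)th smallest element \(c\), then
\(\F\) contains the union of \([k-j-1]\) with every \((j+1)\)-subset of
\([k-j,c]\). Hence \(c=o(n)\), uniformly over the members.

Partition \(\F\) by the set \(Q\) of the first \(k-j\) elements, and put
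\(c=\max Q\). The remaining \(j\) elements form a shifted family \(\F_Q\)
on \((c,n]\). If \(A'\) denotes \(A\setminus Q\) translated by \(-c\),
then
\begin{equation}
 w_n(A)=(k-j)n+w_{n-c}(A')+O(c).
 \label{eq:fiber}
\end{equation}
Thus \(\Phi_n(\F)=(k-j)nm+\sum_Q\Phi_{n-c}(\F_Q)+o(nm)\). By
Theorem~\ref{thm:lower}, \eqref{eq:limit}, and \eqref{eq:scale}, each
summand is at least \(\Psi_j(n,|\F_Q|)-o(n|\F_Q|)\). Subadditivity proves
\eqref{eq:sparse}.

For the upper bound, use only sets containing \([k-j-1]\). They form a
copy of \(J(n',j+1)\), \(n'=n-k+j+1\), and each has \((k-j-1)(n-k)\)
neighbors outside this copy. Write \(\binom{n'}{j+1}-m=\binom a{j+1}+r\)
with \(0\leq r<\binom aj\). Then \(a=n-o(n)\), and
Theorem~\ref{thm:upper} gives
\[
 B(n,k,m)\leq(k-j-1)nm+\Lambda_{n',j+1}(m)+U(a,j,r).
\]
The middle term is \((1+o(1))nm\). Moreover,
\(m+r=\sum_{b=a}^{n'-1}\binom bj\) differs from an integer multiple of
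\(a^j/j!\) by \(o(m+r)=o(m)\). Hence the last term is
\(\Psi_j(n,m)+o(nm)\).
\end{proof}

\section{Regular Cardinalities}

We next show that the cascade is exact when none of its levels is nearly
empty, half full, or full. Stability places an optimal family near a
complete one. We bound the cost of its deviations from below and compare
this with the cost of absorbing them into a single layer.

\subsection{Increments of the cascade}

Put \(n_k=n\) and \(m_k=m\). For \(i=k,\ldots,1\), write
\begin{equation}
 \max\left\{m_i,\binom{n_i}i-m_i\right\}=\binom{n_{i-1}}i+m_{i-1},
 \qquad0\leq m_{i-1}<\binom{n_{i-1}}{i-1},
 \label{eq:cascade}
\end{equation}
and put \(\mu_i=m_i/\binom{n_i}i\). By \eqref{eq:s-bounds},
\begin{equation}
 n_{i-1}+1\geq2^{-1/i}n_i\geq\frac i{i+1}n_i,
 \label{eq:level-sizes}
\end{equation}
so every \(n_i\) has order \(n\).

\begin{definition}
A sequence of instances \((n,k,m)\) is \emph{\(j\)-regular} if \(\mu_i\)
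stays bounded away from \(0\), \(1/2\), and \(1\) for every \(j<i\leq k\).
\end{definition}

\begin{lemma}[Cascade increment]
\label{lem:absorb}
Let \(0\leq j<k\), let \((n,k,m)\) be \(j\)-regular, and let
\(D=o(n^{j+1})\) be an integer. Then \((n,k,m-D)\) is \(j\)-regular, and
\[
 U(n,k,m)-U(n,k,m-D)\leq\bigl((k-j)n-2(n-n_j)\bigr)|D|
 +\Psi_j(n,D)+o(n|D|+n^{j+1}).
\]
\end{lemma}

\begin{proof}
Replace \(m\) by \(m-D\) in \eqref{eq:cascade}. By regularity, for every
\(i>j\) the integer \(n_i\) and the choice in the maximum are unchanged,
while \(m_i\) changes by \(\pm D\). This proves the first assertion. The
integer \(n_j\) changes by \(o(n)\), and \(m_j\) changes by
\(\pm D+o(|D|+n^j)\) modulo \(n_j^j/j!\).

Put \(\sigma_i=(i+1)n_{i-1}-in_i\). By \eqref{eq:ell} and
\eqref{eq:level-sizes}, the slopes met at a level \(i>j\) have absolute
value \(\sigma_i+o(n)\). Apply \eqref{eq:limit} and subadditivity to the
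remaining term \(U(n_j,j,m_j)\). The required difference is at most
\[
 |D|\sum_{i>j}\sigma_i+\Psi_j(n_j,D)+o(n|D|+n^{j+1}).
\]
For \(i>j\), we have \(n-\sigma_i\geq(j+2)(n_i-n_{i-1})\). Therefore
\(\sum_{i>j}\sigma_i\leq(k-j)n-(j+2)(n-n_j)\). Finally, \eqref{eq:scale}
gives \(\Psi_j(n_j,D)\leq\Psi_j(n,D)+j(n-n_j)|D|\).
\end{proof}

\subsection{The cost of deviations}

Let \(k\geq3\), put \(d=k-1\), and let \(\F\) be shifted. Fix a layer
index \(p\), called the \emph{pivot}. The deviations from full layers
below \(p\) and empty layers above \(p\) are
\[
 t_b=\begin{cases}|G_b|-\binom bd,&b<p,\\|G_b|,&b>p,\end{cases}
 \qquad D=\sum_{b\ne p}t_b,\qquad T=\sum_{b\ne p}|t_b|.
\]
Then \(m=\binom pk+|G_p|+D\), and \eqref{eq:layers} becomes
\begin{align}
 \Phi(\F)&=k(n-p)\binom pk+\omega_p\left(m-\binom pk\right)
   +\Phi_p(G_p)+\Gamma\nonumber\\
 &\geq\ell_{n,k}(m)+\Phi_p(G_p)+\Gamma,
 \label{eq:pivot}
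\end{align}
where
\[
 \Gamma=\sum_{b\ne p}\bigl(\Phi_b(G_b)-(k+1)|b-p|\,|t_b|\bigr).
\]
The inequality in \eqref{eq:pivot} is the concavity of \(\ell_{n,k}\).
For \(j\geq1\) and \(0\leq y\leq1\), put
\[
 \gamma_j(y)=(j+1)\int_0^y\bigl(2-(1+\xi)^{1/j}-(1-\xi)^{1/j}\bigr)\,d\xi.
\]
This function is nonnegative, and it is strictly increasing for
\(j\geq2\).

\begin{lemma}[Deviation cost]
\label{lem:cost}
Let \(0\leq j\leq d\), \(p\geq(2^{-1/k}-o(1))n\), and \(T=o(n^{j+1})\).
Put \(L=p^j/j!\). There are integers \(u_1,u_2,\ldots\) with
\(\sum u_i=D\) and \(\sum|u_i|=T\), each of one of two types:
\begin{enumerate}
\item a \emph{layer term} \(t_b\), with \(b=p+o(n)\);
\item for \(j\geq1\), a \emph{shell term} between \(0\) and
\((2^{j/k}-1+o(1))L\).
\end{enumerate}
The shell terms together count the members in the remaining layers above
\(p\). Moreover,
\begin{equation}
 \Gamma\geq(d-j)pT+\sum_i\Psi_j(p,u_i)
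 +pL\sum_{\textup{shell}}\gamma_j(u_i/L)-o(nT).
 \label{eq:cost}
\end{equation}
\end{lemma}

\begin{proof}
Choose an integer \(q>p\) with \(q-p=o(n)\) and
\(T=o\bigl((q-p)n^j\bigr)\).

\emph{Near layers.} Suppose \(b<p\) and \(t_b\ne0\). By shiftedness, no
\(k\)-subset of \([b+2,p]\) is a member. Thus
\(\binom{p-b-1}k\leq T=o(n^k)\), and \(p-b=o(n)\). Take the nonzero
\(t_b\) with \(b\leq q\) as layer terms. Apply \eqref{eq:sparse} in
\(J(b,d)\) to \(G_b\) or its complement. By \eqref{eq:scale}, such a layer
contributes at least
\((d-j)p|t_b|+\Psi_j(p,t_b)-o(n|t_b|)\) to \(\Gamma\).

\emph{Far layers.} Let \(P\) consist of the members in layers \(b>q\).
They contribute \(\sum_{A\in P}(w_n(A)-\omega_p)\). If \(P\) is nonempty,
so is every layer in \((p,q]\). Hence \(P\) is empty when \(j=0\).

Let \(j\geq1\), and let a member of \(P\) have \((k-j)\)th smallest
element \(c\). Every layer in \((p,q]\) contains the union of \([k-j-1]\)
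with each \(j\)-subset of \([k-j,\min\{c,p\}]\). The choice of \(q\)
gives \(c=o(n)\).

Partition \(P\) by the set \(Q\) of the first \(k-j\) elements, and put
\(c=\max Q\). Let \(P_Q\) be the family of remaining \(j\)-sets, and take
\(u=|P_Q|\) as a shell term. Let \(K\) consist of all \(j\)-subsets of
\((c,q+1]\). The disjoint union \(K\cup P_Q\) is shifted on \((c,n]\).
The density of \(K\) is at least \(2^{-j/k}-o(1)>1/2\), and
\(|K|\sim L\). This gives the stated bound on \(u\). By
Theorem~\ref{thm:lower} and \eqref{eq:derivative},
\begin{align*}
 \Phi_{n-c}(K\cup P_Q)-\Phi_{n-c}(K)
 &\geq\lambda_{n-c,j}(|K|+u)-\lambda_{n-c,j}(|K|)\\
 &=L\int_0^{u/L}\bigl(jn-(j+1)p(1+\xi)^{1/j}\bigr)\,d\xi+o(nu).
\end{align*}
Use \eqref{eq:weights} and \eqref{eq:fiber}, and subtract \(\omega_pu\).
The fiber contributes at least
\[
 (d-j)pu+pL\int_0^{u/L}\bigl(j+2-(j+1)(1+\xi)^{1/j}\bigr)\,d\xi-o(nu).
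\]
With \(y=u/L\), the last integral equals
\[
 j(1-y)\bigl(1-(1-y)^{1/j}\bigr)+\gamma_j(y)\geq\psi_j(y)+\gamma_j(y).
\]
All errors are uniform in \(b\) and \(Q\), so summation proves
\eqref{eq:cost}.
\end{proof}

\subsection{Removal of the deviations}

\begin{theorem}[Exactness of the cascade]
\label{thm:regular}
If \((n,k,m)\) is \(j\)-regular, then
\(B(n,k,m)=U(n,k,m)-o(n^{j+1})\). If it is \(0\)-regular, then
\(B(n,k,m)=U(n,k,m)\) for large \(n\).
\end{theorem}

\begin{proof}
We use induction on \(k\). Proposition~\ref{prop:small} and
Theorems~\ref{thm:upper} and~\ref{thm:lower} cover \(k\leq2\) and
\(j=k\). Let \(k\geq3\) and \(j\leq d\). By complementation, assume
\(\mu>1/2\), and write \(a=n_d\), \(r=m_d\). Let \(\F\) be shifted and
optimal. Since \(\Phi(\F)\leq U(n,k,m)\), \eqref{eq:pivot} gives, for
every pivot,
\begin{equation}
 \Phi_p(G_p)+\Gamma\leq\Phi(\F)-\ell_{n,k}(m)\leq U(a,d,r).
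 \label{eq:budget}
\end{equation}

\emph{1) The first scale.} The layer densities \(|G_b|/\binom bd\) are
nonincreasing. Indeed, \(b+1\) has the least degree in \(G_{b+1}\), so
deleting it does not lower the density, and what remains lies in \(G_b\).
Let \(p\) be the last layer of density at least \(1/2\).
Corollary~\ref{cor:stability} gives \(p=a+o(n)\) and \(T=o(n^k)\).

Apply Lemma~\ref{lem:cost} at scale \(d\). Put \(L=p^d/d!\),
\(y_0=|G_p|/L\), and \(y_i=u_i/L\) for \(i\geq1\). By \eqref{eq:budget}
and \eqref{eq:limit},
\begin{equation}
 \sum_{i\geq0}\psi_d(y_i)+\sum_{\text{shell}}\gamma_d(y_i)
 \leq\psi_d(\mu_d)+o(1+T/L).
 \label{eq:first-scale}
\end{equation}
Layer terms have \(|y_i|\leq1/2+o(1)\), and shell terms have \(y_i\)
bounded away from one. Thus \(\psi_d(y_i)\geq c_0|y_i|\) for \(i\geq1\),
where \(c_0>0\) depends only on \(k\). It follows that \(T=O(n^d)\), and
hence \(p=a+O(1)\). Comparing \(m=\binom pk+|G_p|+D\) with
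\(m=\binom ak+r\) gives
\begin{equation}
 \sum_{i\geq0}y_i\equiv\mu_d+o(1)\pmod1.
 \label{eq:congruence}
\end{equation}
By subadditivity,
\[
 \Phi_p(G_p)+\Gamma\geq pL\psi_d(\mu_d)-o(n^k)=U(a,d,r)-o(n^k).
\]
With \eqref{eq:budget}, this proves the case \(j=d\).

\emph{2) A single partial layer.} Now let \(j<d\), so \(\mu_d\) is bounded
away from \(0\) and \(1\). By \eqref{eq:subadditive},
\eqref{eq:first-scale}, and \eqref{eq:congruence}, every partial sum
\(\Sigma\) of the \(y_i\) satisfies
\(\|\Sigma\|\,\|\mu_d-\Sigma\|=o(1)\). Modulo one, the partial sums start
at \(0\), end near \(\mu_d\), and are always near one of these two values.
Hence some \(y_{i_0}\) is congruent to \(\mu_d+o(1)\).
Equation~\eqref{eq:first-scale} then gives
\[
 \sum_{i\ne i_0}\psi_d(y_i)=o(1),\qquad
 \sum_{\text{shell}}\gamma_d(y_i)=o(1).
\]
Since \(d\geq2\), the term \(i_0\) is not a shell term. It therefore
belongs to a layer \(b_0\) whose density is bounded away from \(0\) and
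\(1\). All other layers are full or empty up to \(o(n^d)\) sets in total.
By monotonicity, the nearly full layers precede \(b_0\) and the nearly
empty ones follow it. Thus \(m=\binom{b_0}k+|G_{b_0}|+o(n^d)\), which
forces \(b_0=a\). Take \(a\) as the new pivot. Then \(T=o(n^d)\) and
\(|G_a|=r-D\).

\emph{3) Descent through the scales.} Suppose \(j\leq h<d\) and
\(T=o(n^{h+1})\); this holds for \(h=d-1\). Apply Lemma~\ref{lem:absorb}
to \((a,d,r)\), and the induction hypothesis to \((a,d,r-D)\). They give
\[
 \Phi_a(G_a)\geq U(a,d,r)-\bigl((d-h)a-2(a-n_h)\bigr)|D|
 -\Psi_h(a,D)-o(nT+n^{h+1}).
\]
Lemma~\ref{lem:cost} gives \(\Gamma\geq(d-h)aT+\Psi_h(a,D)-o(nT)\).
Adding and using \eqref{eq:budget}, we obtain
\begin{equation}
 0\geq\Phi(\F)-U(n,k,m)
 \geq(d-h)a(T-|D|)+2(a-n_h)|D|-o(nT+n^{h+1}).
 \label{eq:descent}
\end{equation}
Regularity of \(\mu_d\) gives \(a-n_h\geq a-n_{d-1}=\Theta(n)\). Hence
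\eqref{eq:descent} implies \(T=o(n^h)\), and the step can be repeated
down to \(h=j\).

At \(h=j\), \eqref{eq:descent} is the first assertion. If \(j=0\), then
\(T=o(1)\), so \(T=0\) for large \(n\). In that case
\(\Phi(\F)\geq\ell_{n,k}(m)+B(a,d,r)\), which equals \(U(n,k,m)\) by
induction.
\end{proof}

\section{Proof of the Main Result}

It remains to assemble the bounds and to count the regular cardinalities.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorems~\ref{thm:upper} and~\ref{thm:lower} give part 1. A complete
family of density at least \(1/2\) has boundary exactly \(\Lambda\).

For part 2, every sequence of instances has a subsequence on which
\(n^j=O(m)\) and \(m=o(n^{j+1})\) for some \(0\leq j\leq k\). There
\(\Psi_i(n,m)\sim nm\) for \(i>j\), and \(\Psi_i(n,m)=O(n^j)=o(nm)\) for
\(i<j\). Theorem~\ref{thm:sparse} gives
\(B=\sum_{i=1}^k\Psi_i(n,m)+o(nm)\). Since \(m\leq M/2\), the term
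\(\Psi_k(n,m)\) is at least \(nm/2\), so the relative error is \(o(1)\).

For part 3, choose \(m\) uniformly. Condition on \(n_k,\ldots,n_i\) and
on the preceding choices in \eqref{eq:cascade}. Then \(m_i\) is uniform on
its range, unless one of \(n_{k-1},\ldots,n_i\) takes its least or
greatest possible value. That event has probability \(O(1/n)\). Thus
\((\mu_k,\ldots,\mu_1)\) converges in distribution to a uniform point of
\([0,1]^k\). For fixed \(\varepsilon>0\), all but a proportion
\(4k\varepsilon+o(1)\) of the cardinalities have every \(\mu_i\) at
distance at least \(\varepsilon\) from \(\{0,1/2,1\}\). By
Theorem~\ref{thm:regular}, all of these satisfy \(B=U\) once \(n\) is
large in terms of \(k\) and \(\varepsilon\).
\end{proof}

\paragraph*{Construction procedure}
The following steps produce a family with boundary \(U(n,k,m)\).
\begin{enumerate}
\item If \(m=0\) or \(m=M\), return the only family of that size.
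\item If \(m<M/2\), construct the family of size \(M-m\). Return its
complement with the order of \([n]\) reversed.
\item Otherwise write \(m=\binom ak+r\) and construct the family \(G\) for
\((a,k-1,r)\). Return \(\binom{[a]}k\cup\{S\cup\{a+1\}:S\in G\}\).
\end{enumerate}
Binary search finds all the integers \(n_i\) with \(O(k\log n)\) binomial
evaluations.

\begin{corollary}[Frequency of Kleitman's segments]
For fixed \(k\geq2\), a lexicographic or colexicographic initial segment
is optimal for \((2^{2-k}+o(1))M\) values of \(m\).
\end{corollary}

\begin{proof}
Up to relabeling, a lexicographic segment is the complement of a
colexicographic one. It suffices to consider \(0\)-regular instances. By
\eqref{eq:gap}, only the colexicographic segment of size
\(\max\{m,M-m\}\) can be optimal. Its boundary is \(U\) if
\(\mu_i>1/2\) for all \(2\leq i<k\), since the two choices at level one
have equal cost. Otherwise let \(i\) be the largest of these indices with
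\(\mu_i<1/2\). By \eqref{eq:gap}, the boundary exceeds \(U\) by
\(\Theta(n^{i+1})\). The first event has limiting probability
\(2^{2-k}\).
\end{proof}

\begin{remark}[Exceptional cardinalities]
\label{rem:exception}
Let \(k=3\), \(9\leq a\leq n-2\), and \(\binom a3\geq M/2\). Add to
\(\binom{[a]}3\) all triples in \([a+2]\) that contain \(1\). The family
has \(m=\binom a3+2a-1\) members, and \eqref{eq:layers} gives it boundary
\(\ell_{n,3}(m)+2a^2-8a+2\). On the other hand,
\(U(n,3,m)=\ell_{n,3}(m)+2a^2-6a-14\). Thus \(B\leq U-2(a-8)\) at these
cardinalities, where \(\mu_2\) tends to zero.
\end{remark}

\section{Conclusion}

Complete families of density at least one half, and their complements,
minimize the edge boundary in every Johnson graph. For fixed \(k\),
interpolating between them gives the exact minimum at almost all
cardinalities, and the periodic profiles give its leading term at all of
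them.

Near an endpoint, two partial layers can beat one. An exact formula for
every cardinality would have to include such families, and it remains
open.

\appendix[Numerical Estimates]

Assume \eqref{eq:range}, so that \(k\geq3\), \(n\geq2k+1\), and
\(\bar n\leq n-1\).

\emph{Proof of \eqref{eq:num-one}.} By \eqref{eq:s-bounds} and the
arithmetic--geometric mean inequality,
\[
 R\leq\frac{\bar n}n\cdot\frac k{\sum_{i<k}\mu^{i/k}}
 \leq\frac{n-1}n\,\mu^{-(k-1)/(2k)}.
\]
Hence \(\rho\mu\leq2\theta\mu^\theta\), where
\(\theta=(k+1)/(2k)\leq2/3\). For \(\mu\geq1/2\), the function
\(2\theta\mu^\theta\) increases with \(\theta\) on \([0,1]\). Therefore
\[
 (\rho-1)\mu\leq\frac43\mu^{2/3}-\mu\leq\frac{256}{729},
\]
the maximum being attained at \(\mu^{1/3}=8/9\).

\emph{Proof of \eqref{eq:num-two}.} Put \(\beta=1-2^{-1/k}<0.21\) and
\(\tau=\delta+\beta\). The ratio \(R\) is largest at \(\mu=1/2\), so
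\eqref{eq:s-bounds} gives \(R\leq2k\beta\bar n/n\). The left side of
\eqref{eq:num-two} is thus at most \(2k\beta H\), where
\begin{align*}
 H&=\frac{\bar n}{n-1}+\tau\,\frac{\bar n(n-2)}{n(n-k)}\\
 &=1+\tau+\frac{\tau(k-1)}{n(n-k)}
 +\frac{k-3}2\left(\frac\tau{n-k}-\frac1{n-1}\right).
\end{align*}
The last term is nonpositive, because
\[
 \tau\leq0.352+\frac{\ln2}k\leq\frac{k+1}{2k}\leq\frac{n-k}{n-1}.
\]
Also \(n(n-k)\geq(2k+1)(k+1)\geq14(k-1)\), the second inequality being
\((2k-5)(k-3)\geq0\). Hence \(H\leq1+15\tau/14\). Finally,
\(\ln2=-k\ln(1-\beta)\geq k\beta/(1-\beta/2)\), so
\[
 2k\beta H\leq2\ln2\left(1-\frac\beta2\right)
 \left(1+\frac{15}{14}(0.352+\beta)\right).
\]
The right side increases on \(0\leq\beta\leq0.21\). At \(\beta=0.21\) it
is less than \(1.3863\cdot0.895\cdot1.6022<1.99\).

\end{document}
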